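# A short proof that the categorified trace of two semisimple algebras is semisimple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriques, Penneys and Tener proved that the categorified trace $\operatorname{Tr}(A\otimes B)$ of two semisimple algebras in a fusion category of characteristic zero is semisimple. Their proof uses a calculus of strings on tubes and a theorem of Etingof, Nikshych and Ostrik. We replace the first by one isomorphism of finite-dimensional algebras, and prove the second directly from one pair of dual bases. The resulting proof is self-contained and needs no pivotal structure.

## 1. Introduction

### The theorem

Categories are linear over a field $k$, with finite-dimensional Hom spaces, and functors are linear. A category is *semisimple* if it is abelian and every object is a finite direct sum of simple objects. A *fusion category* is a semisimple rigid monoidal category with finitely many simple objects up to isomorphism and with $\operatorname{End}(1)=k$. The field need not be algebraically closed.

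An algebra $A$ in a semisimple monoidal category is *semisimple* if its category of left modules is semisimple. It is *separable* if its multiplication $m_A$ has a bimodule section. We suppress coherence isomorphisms, write $x$ for $\mathrm{id}_x$ inside tensor products, and write composition as juxtaposition.

Let $\mathcal C$ and $\mathcal M$ be semisimple rigid monoidal categories. Let $\Phi:\mathcal C\to\mathcal M$ be a monoidal functor with a right adjoint $\operatorname{Tr}$ and a monoidal lift to the Drinfeld center $\mathcal Z(\mathcal M)$. For algebras $A,B\in\mathcal M$, the object
$$E=\operatorname{Tr}(A\otimes B)$$
is an algebra in $\mathcal C$, with the multiplication given in §2.

**Theorem 1** (Henriques–Penneys–Tener). *The algebra $E$ is semisimple in each of the following cases:*

- **(a)** *the category of $A$-$B$-bimodules in $\mathcal M$ is semisimple;*
- **(b)** *$A$ and $B$ are separable;*
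- **(c)** *$\mathcal M$ is fusion, $\operatorname{char}k=0$, and $A$ and $B$ are semisimple.*

Parts (a) and (b) are [HPT, Theorem 5.6], in the non-pivotal form of their Remark 5.8. Part (c) contains their Theorem A. Numbered references are to arXiv versions.

### Previous proofs

For (a), [HPT] develops the tube calculus, uses it to make $\operatorname{Tr}(X)$ an $E$-module for every bimodule $X$, and shows that this gives an equivalence between a subcategory of bimodules and all $E$-modules. Full faithfulness takes two diagrammatic computations, which are written out for $B=1$ and indicated in general. Another route is to identify $E$ with an internal endomorphism algebra and apply Ostrik's reconstruction theorem [Os], or the Barr–Beck theorem as in [KZ, Proposition 3.4]. The cited theorem then supplies the equivalence.

For (c), both routes also need the following result.

**Theorem 2** (Etingof–Nikshych–Ostrik). *Every semisimple algebra in a fusion category over a field of characteristic zero is separable.*

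The proof in [ENO] uses weak Hopf algebras. Categorical proofs, valid over any field of characteristic zero, are in [DSS, Corollary 2.6.9] and [KZ, Theorem 6.10]. The latter starts from the nonvanishing of the global dimension [ENO, Theorem 2.3]. It deduces in turn that a canonical algebra in $\mathcal M\boxtimes\mathcal M^{\mathrm{rev}}$ is separable, that $\mathcal Z(\mathcal M)$ is semisimple, and finally Theorem 2. Bartlett [Ba], following Hagge and Hong [HH], gave a diagrammatic proof of the nonvanishing.

### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **Semisimplicity is read off from ordinary algebras** (§2). We show directly that
$$\operatorname{End}_E(E\otimes c)\cong\operatorname{End}_{A|B}(A\otimes\Phi c\otimes B).$$
This uses no tube calculus, no module structure on $\operatorname{Tr}(X)$, and no reconstruction or monadicity theorem. It also gives a necessary and sufficient condition for $E$ to be semisimple. If one quotes Theorem 2, as [HPT] does, the proof ends with §2.

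2. **Theorem 2 is proved by one averaging argument** (§3). A single pair of dual bases shows both that an averaged section is a bimodule map and that the normalizing constant is nonzero. No Hopf algebra, Deligne product, center, pivotalization or Morita theory is needed.

Section 4 checks that our formula for the multiplication agrees with the definition in [HPT].

Several ingredients are borrowed. Free presentations appear in [Os] and [HPT], and the chain of adjunctions in Proposition 4 is the one in Ostrik's proof. Semisimplicity is also studied through free modules in [CSZ]. The splitting used for (b) is Ostrik's argument in [HPT]. The averaging is Maschke's, with the dimension weights familiar from handle slides and from Müger's work [Mü]. The involution in §3.3 is the pivotal operator of [HH, Ba], and its use to produce an integer matrix goes back to [ENO]. We obtain it by comparing left and right traces, as Longo and Roberts do for standard solutions [LR].

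Apart from elementary properties of duals and semisimple categories, we use three classical facts: Wedderburn's theorem, the stability of finite-dimensional semisimple algebras under field extension in characteristic zero, and the reality of the eigenvalues of a real symmetric matrix.

## 2. Proof of Theorem 1

The lift of $\Phi$ to $\mathcal Z(\mathcal M)$ provides isomorphisms $\gamma_{x,c}:x\otimes\Phi c\to\Phi c\otimes x$, the inverse half-braidings. They are natural in $x\in\mathcal M$ and $c\in\mathcal C$, and satisfy
$$\gamma_{x\otimes y,c}=(\gamma_{x,c}\otimes y)(x\otimes\gamma_{y,c}),\qquad
\gamma_{x,c\otimes d}=(\Phi c\otimes\gamma_{x,d})(\gamma_{x,c}\otimes\Phi d).\tag{1}$$

Let $\varepsilon:\Phi E\to A\otimes B$ be the counit of the adjunction, and put
$$\kappa_d=(A\otimes\gamma_{B,d})(\varepsilon\otimes\Phi d):\ \Phi(E\otimes d)\to A\otimes\Phi d\otimes B.$$
This is natural in $d$. The multiplication $m$ and unit $\iota$ of $E$ are determined by
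$$\varepsilon\,\Phi(m)=(m_A\otimes m_B)\,h,\qquad
\varepsilon\,\Phi(\iota)=\iota_A\otimes\iota_B,\qquad
\text{where } h=(A\otimes\varepsilon\otimes B)\,\kappa_E.\tag{2}$$
For vector spaces, this is the rule $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$.

**Lemma 3.** *An algebra $R$ in a semisimple monoidal category is semisimple if and only if the $k$-algebra $\operatorname{End}_R(R\otimes c)$ is semisimple for every object $c$.*

*Proof.* Necessity follows from Schur's lemma. For sufficiency, note that $R$-modules form an abelian category in which every object has finite length. Every module is a quotient of a free module $R\otimes c$. Free modules are projective, since $\operatorname{Hom}_R(R\otimes c,-)=\operatorname{Hom}(c,-)$ is exact.

Write a module $V$ as the cokernel of a map $f:F_1\to F_0$ of free modules. The algebra $\operatorname{End}_R(F_0\oplus F_1)$ is a product of matrix algebras over division rings, so it contains an element $g$ with $fgf=f$. Replace $g$ by its component $F_0\to F_1$. Then $fg$ is an idempotent with the same image as $f$, so $V$ is a summand of $F_0$. Thus every module is projective and every short exact sequence splits. ∎

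A module map $E\otimes c\to E\otimes d$ is the same as a morphism $f:c\to E\otimes d$. A bimodule map $A\otimes\Phi c\otimes B\to A\otimes\Phi d\otimes B$ is the same as a morphism $F:\Phi c\to A\otimes\Phi d\otimes B$. In these terms, composition with $g:d\to E\otimes d'$, respectively $G:\Phi d\to A\otimes\Phi d'\otimes B$, is
$$g*f=(m\otimes d')(E\otimes g)f,\qquad G*F=\pi_{d'}(A\otimes G\otimes B)F,$$
where $\pi_d=m_A\otimes\Phi d\otimes m_B$.

**Proposition 4.** *The maps*
$$K:\mathcal C(c,E\otimes d)\to\mathcal M(\Phi c,A\otimes\Phi d\otimes B),\qquad K(f)=\kappa_d\,\Phi(f),$$
*are linear bijections, and $K(g*f)=K(g)*K(f)$.*

*Proof.* Let $d^\vee$ be the dual of $d$ with evaluation $d\otimes d^\vee\to1$. Since $\Phi$ preserves duals, we have
$$\mathcal C(c,E\otimes d)\cong\mathcal C(c\otimes d^\vee,E)\cong\mathcal M(\Phi c\otimes\Phi d^\vee,A\otimes B)\cong\mathcal M(\Phi c,A\otimes B\otimes\Phi d).$$
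By the zigzag identity, the composite sends $f$ to $(\varepsilon\otimes\Phi d)\Phi(f)$. Composing with the isomorphism $A\otimes\gamma_{B,d}$ gives $K(f)$. So $K$ is bijective.

The second identity in (1) gives $\kappa_{E\otimes d}=(A\otimes\Phi E\otimes\gamma_{B,d})(\kappa_E\otimes\Phi d)$. Using the first identity in (1), then naturality of $\gamma$ with respect to $m_B$, and then (2), we get
$$\begin{aligned}
\pi_d\,(A\otimes\kappa_d\otimes B)\,\kappa_{E\otimes d}
&=\pi_d\,(A\otimes A\otimes\gamma_{B\otimes B,d})(h\otimes\Phi d)\\
&=(A\otimes\gamma_{B,d})\big((m_A\otimes m_B)h\otimes\Phi d\big)\\
&=\kappa_d\,\Phi(m\otimes d).
\end{aligned}$$
Naturality of $\kappa$ with respect to $g$, followed by this identity for $d'$, gives
$$K(g)*K(f)=\pi_{d'}(A\otimes\kappa_{d'}\otimes B)\,\kappa_{E\otimes d'}\,\Phi\big((E\otimes g)f\big)=K(g*f).\qquad∎$$

Taking $c=d=d'$, we obtain an isomorphism of $k$-algebras
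$$\operatorname{End}_E(E\otimes c)\cong\operatorname{End}_{A|B}(A\otimes\Phi c\otimes B).$$
Lemma 3 now gives the exact criterion.

**Corollary 5.** *The algebra $E$ is semisimple if and only if $\operatorname{End}_{A|B}(A\otimes\Phi c\otimes B)$ is semisimple for every $c\in\mathcal C$.*

*Proof of Theorem 1.* Part (a) is immediate from Corollary 5.

For (b), let $\sigma_A$ and $\sigma_B$ be bimodule sections of $m_A$ and $m_B$. For any bimodule $X$, the map
$$\sigma_A\otimes_AX\otimes_B\sigma_B:\ X\to A\otimes X\otimes B$$
is a bimodule section of the action. So $X$ is a summand of a free bimodule, which is projective because $\mathcal M$ is semisimple. Hence every short exact sequence of bimodules splits, and (a) applies.

Part (c) follows from (b) and Theorem 2, which we prove next. ∎

## 3. Proof of Theorem 2

Let $A$ be a semisimple algebra in a fusion category $\mathcal M$ of characteristic zero. Until §3.4, assume that $k$ is algebraically closed. The letters $x$ and $z$ range over a set of representatives of the simple objects.

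### 3.1. One pair of dual bases

A *two-sided dual* of an object $w$ is an object $\bar w$ with maps
$$e_w:\bar w\otimes w\to1,\quad c_w:1\to w\otimes\bar w,\qquad e'_w:w\otimes\bar w\to1,\quad c'_w:1\to\bar w\otimes w,$$
such that $(e_w,c_w)$ and $(e'_w,c'_w)$ each satisfy the zigzag identities. The *left trace* of $f\in\operatorname{End}(w)$ is $e_w(\bar w\otimes f)c'_w$, and its *right trace* is $e'_w(f\otimes\bar w)c_w$.

For simple $x$, choose a dual $(\bar x,e_x,c_x)$. By adjunction, $1$ occurs exactly once in each of $x\otimes\bar x$ and $\bar x\otimes x$. A nonzero map $x\otimes\bar x\to1$ corresponds to a nonzero map $\bar x\to x^\vee$ between simple objects, which is an isomorphism. So $\bar x$ is a two-sided dual.

The scalars $e_xc'_x$ and $e'_xc_x$ are nonzero, again because $1$ occurs exactly once. Rescaling $(e'_x,c'_x)$ by a suitable $(\lambda,\lambda^{-1})$ makes them equal. Put
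$$d_x=e_xc'_x=e'_xc_x\neq0,\qquad D=\sum_x d_x^2.$$
No compatibility between the choices for different $x$ is required.

For $f\in\operatorname{End}(x\otimes z)$, close $x$ on the left and $z$ on the right to get the scalar
$$\theta(f)=(e_x\otimes e'_z)(\bar x\otimes f\otimes\bar z)(c'_x\otimes c_z).$$
Closing only one side gives an endomorphism of a simple object, whose value is found by closing the other side:
$$\begin{aligned}
(e_x\otimes z)(\bar x\otimes f)(c'_x\otimes z)&=d_z^{-1}\theta(f)\,\mathrm{id}_z,\\
(x\otimes e'_z)(f\otimes\bar z)(x\otimes c_z)&=d_x^{-1}\theta(f)\,\mathrm{id}_x.
\end{aligned}\tag{3}$$

Fix any object $y$. By duality, maps $u:y\to x\otimes z$ and $v:x\otimes z\to y$ can be written uniquely in each of the forms
$$u=(x\otimes\hat u)(c_x\otimes y),\qquad v=(e'_x\otimes y)(x\otimes\hat v),\tag{4}$$
$$u=(\check u\otimes z)(y\otimes c'_z),\qquad v=(y\otimes e_z)(\check v\otimes z).\tag{5}$$
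Here
$$z\xrightarrow{\ \hat v\ }\bar x\otimes y\xrightarrow{\ \hat u\ }z,\qquad x\xrightarrow{\ \check v\ }y\otimes\bar z\xrightarrow{\ \check u\ }x,$$
and these two composites are the left sides of (3) for $f=uv$. Thus
$$d_z\,\hat u\hat v=\theta(uv)\,\mathrm{id}_z,\qquad d_x\,\check u\check v=\theta(uv)\,\mathrm{id}_x.$$

By semisimplicity, composition $\mathcal M(w,z)\times\mathcal M(z,w)\to k$ is a perfect pairing for every $w$. Dual bases, taken for all $z$, are the projections and inclusions of a decomposition of $w$ into simple objects. So $(u,v)\mapsto\theta(uv)$ is a perfect pairing. For each $x,z$, choose bases with $\theta(u_iv_j)=\delta_{ij}$. The same bases then decompose both $\bar x\otimes y$ and $y\otimes\bar z$:
$$\sum_{z,i}d_z\,\hat v_i\hat u_i=\mathrm{id}_{\bar x\otimes y}\quad(x\text{ fixed}),\tag{6}$$
$$\sum_{x,i}d_x\,\check v_i\check u_i=\mathrm{id}_{y\otimes\bar z}\quad(z\text{ fixed}).\tag{7}$$

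### 3.2. Averaging

For a left $A$-module $N$, the action $a_N:A\otimes N\to N$ is an epimorphism from a free module. Since $A$ is semisimple, we can choose an $A$-linear section of $a_S$ for one simple module $S$ in each isomorphism class. The natural isomorphism $N\cong\bigoplus_S\operatorname{Hom}_A(S,N)\otimes_kS$ extends these to $A$-linear sections $s_N:N\to A\otimes N$, natural in $N$.

Define
$$\sigma_N=\sum_z d_z\,(A\otimes N\otimes e_z)(s_{N\otimes\bar z}\otimes z)(N\otimes c'_z).$$
This is again $A$-linear and natural in $N$. Since $a_{N\otimes\bar z}=a_N\otimes\bar z$, we have $a_N\sigma_N=D\,\mathrm{id}_N$.

We claim that $\sigma_{N\otimes y}=\sigma_N\otimes y$ for every $y$. To see this, evaluate
$$\sum_{x,z,i}d_xd_z\,(A\otimes N\otimes v_i)(s_{N\otimes x}\otimes z)(N\otimes u_i)$$
in two ways. First substitute (5), move $\check v_i$ through $s$ by naturality, and apply (7). The result is $\sigma_{N\otimes y}$. Alternatively, substitute (4) and apply (6). The result is $\rho_N\otimes y$, where
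$$\rho_N=\sum_xd_x\,(A\otimes N\otimes e'_x)(s_{N\otimes x}\otimes\bar x)(N\otimes c_x)$$
does not depend on $y$. Taking $y=1$ gives $\rho_N=\sigma_N$, which proves the claim.

Naturality with respect to the left module map $m_A$, together with the claim, gives
$$\sigma_A\,m_A=(A\otimes m_A)\,\sigma_{A\otimes A}=(A\otimes m_A)(\sigma_A\otimes A).$$
So $\sigma_A$ is a bimodule map with $m_A\sigma_A=D\,\mathrm{id}_A$. It remains to show that $D\ne0$.

### 3.3. The constant is nonzero

For $f\in\operatorname{End}(w)$, put
$$\operatorname{tr}(f)=\sum_{y\text{ simple}}d_y\cdot\big(\text{trace of }u\mapsto fu\text{ on }\mathcal M(y,w)\big).$$
Then $\operatorname{tr}(fg)=\operatorname{tr}(gf)$ whenever both composites are defined. The form $\operatorname{tr}(fg)$ on $\operatorname{End}(w)$ is nondegenerate, because every $d_y$ is nonzero.

The object $w=x\otimes z$ has two evident two-sided duals.

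- Decompose $w$ into simple objects and take the direct sum of their duals. Its left and right traces both equal $\operatorname{tr}$.
- Take the product dual $\bar z\otimes\bar x$. By (3), its left and right traces both equal $\theta$.

By uniqueness of duals, we may identify the data $(\bar w,e,c)$ of the two without changing any traces. By uniqueness again, their primed data then differ by an automorphism $t$ of $w$. That is, if $(e',c')$ belongs to the first, then $\big(e'(t\otimes\bar w),\,(\bar w\otimes t^{-1})c'\big)$ belongs to the second. Comparing right traces, and then left traces, gives
$$\operatorname{tr}(tf)=\theta(f)=\operatorname{tr}(ft^{-1})\qquad\text{for all }f.$$
Hence $t^2=\mathrm{id}$.

Fix $x$. For simple $y$ and $z$, let $n_{yz}$ be the trace of the involution $u\mapsto tu$ on $\mathcal M(y,x\otimes z)$. It is an integer. By the definition of $\operatorname{tr}$,
$$\sum_y n_{yz}\,d_y=\operatorname{tr}(t)=\theta(\mathrm{id})=d_xd_z.$$
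Computing in the dual bases, we also have
$$n_{yz}=\sum_i\theta(tu_iv_i)=\sum_i\operatorname{tr}(u_iv_i)=\sum_i\operatorname{tr}(v_iu_i).$$
Equations (4) and (6) give $\sum_{z,i}d_z\,v_iu_i=d_x\,\mathrm{id}_y$. Applying $\operatorname{tr}$ yields
$$\sum_z n_{yz}\,d_z=d_xd_y.$$

So $2d_x$ is an eigenvalue of the symmetric integer matrix $(n_{yz}+n_{zy})$, with the nonzero eigenvector $(d_y)$. The $d_x$ therefore generate a number field, and any embedding of that field in $\mathbb C$ sends them to nonzero real numbers. Thus $D=\sum_xd_x^2\neq0$, and $D^{-1}\sigma_A$ is a bimodule section of $m_A$.

### 3.4. Arbitrary fields of characteristic zero

Let $\bar k$ be an algebraic closure of $k$. Form $\mathcal M_{\bar k}$ by tensoring the Hom spaces of $\mathcal M$ with $\bar k$ and splitting idempotents. This category is rigid, and $\operatorname{End}(1)=\bar k$. If $G$ is the sum of the simple objects of $\mathcal M$, then $\mathcal M_{\bar k}$ is equivalent to the category of finitely generated projective modules over the semisimple algebra $\operatorname{End}(G)\otimes_k\bar k$. So it is fusion.

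The endomorphism algebra of a free $A$-module in $\mathcal M_{\bar k}$ has the form $p\Lambda p$, where $p$ is an idempotent and $\Lambda=\operatorname{End}_A(A\otimes w)\otimes_k\bar k$ for some $w\in\mathcal M$. These algebras are semisimple, so $A$ remains semisimple by Lemma 3. By §§3.1–3.3, it is separable over $\bar k$.

Being a bimodule section of $m_A$ is a system of inhomogeneous $k$-linear equations on $\mathcal M(A,A\otimes A)$. This system has a solution over $\bar k$, so it has one over $k$. This proves Theorem 2. ∎

## 4. Agreement with the original definition

The unit in (2) is the one in [HPT]. Their multiplication [HPT, Proposition 5.5] is
$$\operatorname{Tr}(m_A\otimes m_B)\ \tau_{A\otimes A\otimes B,\,B}^{-1}\ \mu_{B\otimes A,\,A\otimes B}\ (\tau_{A,B}\otimes E).\tag{8}$$
We check from the definitions that this is $m$. The *mate* of a morphism $c\to\operatorname{Tr}(w)$ is the corresponding morphism $\Phi c\to w$.

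Composition with $\mu$ takes the tensor product of two mates. Composition with the traciator $\tau_{w,B}$ sends a mate $f:\Phi c\to w\otimes B$ to
$$T(f)=(B''\otimes f^\flat)(q\otimes\Phi c),\qquad f^\flat=(w\otimes p)(f\otimes B')\,\gamma_{B',c}.$$
Here $p:B\otimes B'\to1$ is an evaluation and $q:1\to B''\otimes B'$ is a coevaluation. This is [HPT, Definition 4.13], with the half-braiding moved across $q$ by (1) and naturality. In the pivotal case $B'=B^*$ and $B''=B$. In general $B'={}^*B$ and $B''={}^{**}B$, and $B''$ replaces the first subscript $B$ of $\mu$ in (8). The map $T$ is bijective, being a composite of two duality bijections and precomposition with $\gamma$.

For $h$ as in (2), the identities (1) and naturality of $\gamma$ with respect to $p$ give
$$h^\flat=(A\otimes\varepsilon\otimes p)(A\otimes\gamma_{B\otimes B',E})\big((\varepsilon\otimes B')\gamma_{B',E}\otimes\Phi E\big)=\varepsilon^\flat\otimes\varepsilon.$$
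Hence $T(h)=T(\varepsilon)\otimes\varepsilon$, which says that $h$ is the mate of $\tau^{-1}\mu(\tau\otimes E)$. So the mate of (8) is $(m_A\otimes m_B)h$, as in (2).

## 5. Remarks

**The algebra axioms.** These are left as an exercise in [HPT]. They follow from Proposition 4, whose proof did not use them. Indeed, $K(\iota\otimes d)=\iota_A\otimes\Phi d\otimes\iota_B$, and composition of bimodule maps is associative and unital. So $*$ is associative, with identities $\iota\otimes d$. Let $j_d$ be $\mathrm{id}_{E\otimes d}$, regarded as an arrow from $E\otimes d$ to $d$. The two bracketings of $j_1*j_E*j_{E\otimes E}$ are $m(E\otimes m)$ and $m(m\otimes E)$. The equalities $\iota*j_1=j_1=j_1*(\iota\otimes E)$ are the unit axioms.

**One algebra.** If $B=1$, then §2 uses only $\gamma_{1,d}=\mathrm{id}$, so no lift to the center is needed. Thus the right adjoint of any monoidal functor between semisimple rigid categories preserves semisimple algebras. This is [HPT, Theorem 5.1].

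**Separability of $E$.** Remark 5.7 of [HPT] asks whether $E$ is separable under hypothesis (a) or (b). It is when $\mathcal C$ is fusion of characteristic zero, by Theorem 2. In general it is not. Take $\operatorname{char}k=p$, let $\Phi$ be the forgetful functor from $\mathbb Z/p$-graded vector spaces to vector spaces, and let $A=B=k$. By (2), $E$ is the graded group algebra $k[\mathbb Z/p]$. A bimodule section of its multiplication would, on forgetting the grading, make the ordinary group algebra separable. But that algebra is not semisimple.
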